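\documentclass{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\mE{\mathbb{E}}
\def\mP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\tmix{t_{\mathrm{mix}}}
\def\trel{t_{\mathrm{rel}}}
\def\tbr{t_{\mathrm{br}}}

\begin{document}
\title{On the convergence time of push-sum algorithms\\ and the mixing time of their mean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a logarithmic factor, how long push-sum takes on an arbitrary directed network of $N$ nodes. If message passing is i.i.d.\ and every node keeps a fixed share of its mass, then the weighted error becomes small no sooner than the mixing time of the expected update matrix, and no later than $O(\log N)$ times this mixing time. Neither symmetry nor reversibility is needed. We also bound the weights from below, which gives accuracy at every node. In particular, on every regular graph with spectral gap $\gamma$, the original push-sum protocol needs $\Theta(\gamma^{-1}\log(1/\eps))$ rounds to reach accuracy $\eps\le 1/N$.

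For message passing driven by a hidden Markov chain we prove a corresponding upper bound with two explicit additional factors, and show that neither can be removed.

Finally, we prove that One-Way Averaging has the optimal, linear message cost on grids and random geometric graphs on the torus, under box routing.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many distributed computations rest on one primitive: the nodes of a network have to learn the average of their inputs. When links are directed or nodes act without a common clock, the standard tool is push-sum \cite{kempe}, \cite{benezit}. Each node holds a value and a weight, passes fractions of both to its neighbors, and reads off their ratio.

How long does this take on a given network? For symmetric gossip, the answer is given by the spectral gap of the expected update matrix \cite{boyd}. For push-sum the question was raised in \cite{benezit}. The general answers found since then describe the asymptotic rate, through Lyapunov exponents or through the spectral radius of a matrix of dimension at least $N^2$. They do not show how the time scales with the network, or when the asymptotic regime begins.

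We answer the question in terms of a single \emph{token}, a unit of mass that moves according to the expected dynamics. Push-sum cannot converge before the token has mixed. We show that it converges soon afterwards.

\subsubsection*{Contributions}
All our main bounds hold in finite time, with explicit dependence on the network.

\begin{enumerate}
\item For every i.i.d.\ protocol whose matrices have diagonal entries at least $\delta$, the convergence time of the weighted error lies between the mixing time $\tmix$ of the token and $O(\delta^{-1}\tmix\log N)$. This is our central result, Theorem \ref{thm:iid} in Section \ref{sec:iid}. Each of the factors $\delta^{-1}$ and $\log N$ is needed in general.
\item Theorem \ref{thm:node} in Section \ref{sec:weights} gives accuracy at every node, through a lower tail bound on the weights. It settles the order of the convergence time of the protocol of \cite{kempe} on all regular graphs.
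\item For the Hidden Markov Models (HMM) studied in \cite{gk26}, Theorem \ref{thm:markov} in Section \ref{sec:markov} bounds the convergence time, and also the spectral radius introduced there, in terms of the token. Memory costs two additional factors, and examples show that both are needed.
\item Theorem \ref{thm:owa} in Section \ref{sec:owa} shows that, for a natural class of routes, One-Way Averaging \cite{benezit} attains the spectral rate of two-way path averaging up to a constant. Its order optimality on the torus follows.
\end{enumerate}

Finite-time bounds, and strong bounds for One-Way Averaging, are both named as open in the conclusions of \cite{gk26}.

\subsubsection*{Related work}

The complete graph was treated in \cite{kempe}. For general networks, the exact almost sure (a.s.) rate is a gap of Lyapunov exponents \cite{gg22}. Computable bounds on it were obtained from the second tensor power of the update matrix in \cite{iutzeler}, \cite{g22}, were simplified for symmetric networks in \cite{gk24}, and were extended to HMMs in \cite{gk26}. The finite-time estimates used in distributed optimization \cite{nedic}, \cite{rezaeinia} have constants that are at least exponential in $N$ for general directed graphs. In \cite{picard} the error is split into an ergodicity coefficient and a term governed by the broadcast time, and the broadcast time is estimated.

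We apply the transposed matrices to a test function and follow its variance. That this variance dissipates is known from linear consensus \cite{touri} and from stochastic exchange models \cite{kqs}. Combined with a Poincar\'e inequality, it gives a rate in terms of the \emph{symmetrized} token chain, so Lemma \ref{lm:decay} below is essentially known when the token is reversible. On directed networks symmetrization can square the mixing time, as for the lifted chains of \cite{dhn}. We avoid this loss by letting the dissipation pay for the noise, a small-gain argument in the spirit of stochastic stability radii \cite{elb}. The second moment estimate in our proof for the weights follows an idea of \cite{frasca}.

In the language of random environments, we deduce quenched mixing from annealed mixing. This implication fails in general, as noted in \cite{pss}. That paper proves a quenched bound in terms of conductance when all matrices share a stationary distribution, which push-sum matrices typically do not. Finally, the order optimality of two-way path averaging is due to \cite{bdtv}, whose network model we use.

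\bigskip
After fixing notation below, we treat i.i.d.\ dynamics in Sections \ref{sec:iid} and \ref{sec:weights}, Markovian dynamics in Section \ref{sec:markov}, and One-Way Averaging in Section \ref{sec:owa}. Section \ref{sec:conclusions} lists what remains open.

\subsection{Notation, preliminaries}

The letters $C,c$ denote positive universal constants that may change from line to line. There are $N\ge2$ nodes, and $(A_t)_{t\ge1}$ are random column-stochastic $N\times N$ matrices with positive diagonals. From $x_0\in\mR^N$ and $w_0=\one$, push-sum computes
\[
x_t=A_tx_{t-1},\qquad w_t=A_tw_{t-1},\qquad z_t^i=x_t^i/w_t^i .
\]
Let $\bar x$ be the average of $x_0$, and put $v=x_0-\bar x\one$ and $A_{t:1}=A_t\cdots A_1$. The \emph{weighted error} is
\[
\sum_i w_t^i\,|z_t^i-\bar x|=\|A_{t:1}v\|_1 .
\]
By convexity, its worst expected value relative to $\|v\|_1$ is
\[
d_t=\tfrac12\max_{j,k}\mE\|A_{t:1}(e_j-e_k)\|_1 .
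\]
For $0<\eps\le1/2$ we study the two convergence times
\[
T_1(\eps)=\min\{t: d_t\le\eps\},\qquad
T_\infty(\eps)=\min\Big\{t:\ \mP\Big(\max_i|z_t^i-\bar x|>\frac{\eps\|v\|_1}{N}\Big)\le\eps\ \text{ for all }x_0\Big\}.
\]
Both errors are non-increasing in $t$. The weights sum to $N$, so $d_t\le2\eps$ at $t=T_\infty(\eps)$. In the other direction, Markov's inequality gives for every $\omega>0$
\begin{equation}
\label{eq:nodewise}
\mP\Big(\max_i|z_t^i-\bar x|>\frac{\eps\|v\|_1}{N}\Big)\le \mP\big(\min_iw_t^i<\omega\big)+\frac{Nd_t}{\eps\omega}.
\end{equation}

With $J=\frac1N\one\one^\top$, the mean square exponent is
\[
\eta_2=\limsup_{t\to\infty}\frac1t\log\mE\|A_{t:1}(I-J)\|_F^2 .
\]
It equals $\log\rho(\mE(A_1^{\otimes2})(I-J)^{\otimes2})$ for i.i.d.\ matrices, and it equals the quantity $\log\rho(\bar B^\circ)$ of \cite{gk26} for HMMs. Indeed, the $t$-th powers of these matrices consist of the second moments of the entries of $A_{t:1}(I-J)$, split according to the initial and final hidden states. We will use the following result once.

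\begin{prop}[\cite{g22}]
\label{prop:as}
Let the $A_t$ be i.i.d. Suppose that some product of them is element-wise positive with positive probability, and that the smallest positive entry $\alpha_1$ of $A_1$ has $\mE|\log\alpha_1|<\infty$. Then a.s.
$\limsup_{t}\frac1t\log\sum_i|z_t^i-\bar x|\le\eta_2/2$.
\end{prop}

For a measure $\pi$ and a function $f$ on a finite set, write $\pi(f)=\sum_i\pi(i)f(i)$ and $\|f\|_\pi^2=\pi(f^2)$. If $\pi$ is a probability measure, $V_\pi(f)=\min_{a\in\mR}\|f-a\|_\pi^2$ is the variance. For an irreducible aperiodic transition matrix $\bar K$ with stationary law $\pi$, let
\begin{gather*}
\bar d_t=\max_{j,k}\|\bar K^t(j,\cdot)-\bar K^t(k,\cdot)\|_{TV},\qquad \tmix(\eps)=\min\{t:\bar d_t\le\eps\},\qquad \tmix=\tmix(1/4),\\
\trel=\min\big\{t\ge1: V_\pi(\bar K^tf)\le\tfrac14V_\pi(f)\text{ for all }f\big\}.
\end{gather*}
Recall that $\bar d_t$ is submultiplicative \cite{lp}. The operator $\bar K^t-\one\pi$ has norm at most $2\bar d_t$ on $L^\infty(\pi)$ and at most $2$ on $L^1(\pi)$. By interpolation its squared norm on $L^2(\pi)$ is at most $4\bar d_t$. Hence $\trel\le2\tmix$, whether or not $\bar K$ is reversible.

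We work with the row-stochastic matrices $K_t=A_t^\top$. For any row-stochastic $K$, the variance of $f$ under row $i$ satisfies
\begin{equation}
\label{eq:local}
\sigma_K^2f(i):=K(f^2)(i)-(Kf(i))^2=\sum_jK(i,j)\big(f(j)-Kf(i)\big)^2\ \ge\ K(i,i)\big(Kf(i)-f(i)\big)^2 .
\end{equation}
Bounds on test functions transfer to push-sum as follows.

\begin{lemma}
\label{lm:transfer}
Suppose that $\mE V_{\pi}(K_1\cdots K_te_m)\le2e^{-\theta t}$ for all $t$ and $m$. Here $\pi$ is a probability vector, possibly random, whose entries are at least a constant $\pi_{\min}>0$. Then $d_t\le N\pi_{\min}^{-1/2}e^{-\theta t/2}$ and $\eta_2\le-\theta$.
\end{lemma}
\begin{proof}
Let $f=K_1\cdots K_te_m$, which is row $m$ of $A_{t:1}$. The $m$-th entry of $A_{t:1}(e_j-e_k)$, and every entry in row $m$ of $A_{t:1}(I-J)$, is at most $\max f-\min f$ in modulus. Moreover $(\max f-\min f)^2\le2V_\pi(f)/\pi_{\min}$. Take expectations and sum over the entries.
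\end{proof}

\section{Convergence time for i.i.d.\ dynamics}
\label{sec:iid}

In this section the token is the Markov chain on the nodes with transition matrix $\bar K=\mE K_1$. The quantities $\pi,\bar d_t,\tmix,\trel$ refer to this chain, and $V=V_\pi$.

\begin{assumption}
\label{ass:iid}
The matrices $A_t$ are i.i.d.\ and column-stochastic, their diagonal entries are at least $\delta>0$, and $\mE A_1$ is irreducible.
\end{assumption}

\begin{theorem}
\label{thm:iid}
Under Assumption \ref{ass:iid},
\[
\tmix(\eps)\ \le\ T_1(\eps)\ \le\ \tmix(\eps/4)+\Big\lceil\frac{6\,\trel}{\delta}\log\frac{\sqrt{8N}}{\eps}\Big\rceil
\qquad\text{and}\qquad \eta_2\le-\frac{\delta}{3\,\trel}.
\]
In particular, $T_1(\eps)\le C\delta^{-1}\tmix\log(N/\eps)$.
\end{theorem}

The bound on $T_1$ does not depend on the smallest stationary probability, which can be exponentially small on directed graphs.

Let $K$ have the law of $K_1$. Define the \emph{dissipation} of $f$ as $D(f)=\mE\,\pi(\sigma_K^2f)$. Since $\pi\bar K=\pi$, we have $\mE\|Kf\|_\pi^2=\|f\|_\pi^2-D(f)$. Applying this to $f-\pi(f)$, and then using \eqref{eq:local}, we get
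\begin{equation}
\label{eq:diss}
\mE V(Kf)\le V(f)-D(f),\qquad\qquad \mE\|Kf-f\|_\pi^2\le D(f)/\delta .
\end{equation}
Thus the randomness can only move $f$ by dissipating variance. The next lemma turns this into decay at the speed of the token.

\begin{lemma}
\label{lm:decay}
With $\theta=\delta/(3\trel)$, we have $\mE V(K_1\cdots K_tf)\le2e^{-\theta t}V(f)$ for all $f$ and $t$.
\end{lemma}
\begin{proof}
Consider the quadratic form $W(f)=\sum_{s\ge0}V(\bar K^sf)$. Since $V(\bar K^sf)\le4^{-\lfloor s/\trel\rfloor}V(f)$, we have $W\le\Lambda V$ with $\Lambda=\frac43\trel$. Also $W(\bar Kf)=W(f)-V(f)$.

The vector $(K-\bar K)f$ is the centered version of $Kf-f$. By \eqref{eq:diss}, $\mE\|(K-\bar K)f\|_\pi^2\le D(f)/\delta$. Therefore
\[
\mE W(Kf)=W(\bar Kf)+\mE W\big((K-\bar K)f\big)\le W(f)-V(f)+\frac\Lambda\delta D(f).
\]
Put $\Phi=W+\frac\Lambda\delta V$. By the first inequality in \eqref{eq:diss}, the dissipation terms cancel and
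\[
\mE\Phi(Kf)\le\Phi(f)-V(f).
\]
As $\frac\Lambda\delta V\le\Phi\le\frac{2\Lambda}\delta V$, this gives $\mE\Phi(Kf)\le(1-\frac\delta{2\Lambda})\Phi(f)\le e^{-\theta}\Phi(f)$. Apply the independent matrices $K_t,K_{t-1},\ldots,K_1$ in turn, and compare $\Phi$ with $V$ at both ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Jensen's inequality gives $d_t\ge\bar d_t$, which is the lower bound. The bound on $\eta_2$ follows from Lemmas \ref{lm:transfer} and \ref{lm:decay}.

For the upper bound fix $s\le t$. Let $Q=K_{s+1}\cdots K_t$ and $h(l)=\mE\|Q(l,\cdot)-\pi Q\|_1\in[0,2]$. By convexity and independence, for every $j$,
\[
\mE\|(K_1\cdots K_t)(j,\cdot)-\pi Q\|_1\le\sum_l\bar K^s(j,l)h(l)\le\pi(h)+2\bar d_s .
\]
By the triangle inequality, the right-hand side also bounds $d_t$. Since $V(e_m)\le\pi(m)$, Lemma \ref{lm:decay} yields
\[
\pi(h)=\sum_m\mE\,\pi\big(|Qe_m-\pi(Qe_m)|\big)\le\sum_m\sqrt{\mE V(Qe_m)}\le\sqrt{2N}\,e^{-\theta(t-s)/2}.
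\]
Choose $s=\tmix(\eps/4)$, and choose $t-s$ so that the last expression is at most $\eps/2$. The final claim follows from $\trel\le2\tmix$ and submultiplicativity.
\end{proof}

\begin{remark}
Neither loss can be removed. First, on the complete graph let every node send half of its mass to a random neighbor. Then $\tmix\le C$, while the supports of $A_{t:1}e_j$ and $A_{t:1}e_k$ meet with probability $O(4^t/N)$. So $T_1(1/2)\ge c\log N$. Second, let $A_t=\delta I+(1-\delta)S_t$, where $S_t$ is a uniform permutation matrix and $\delta\le1/4$. Then $\tmix=1$ and $d_t\ge2(1-\delta)^t-1$, so $T_1(1/2)\ge c/\delta$.
\end{remark}

\section{Control of the weights and accuracy at every node}
\label{sec:weights}

A node with a tiny weight may hold a poor estimate even when the weighted error is small. A node may also simply not have heard from the others yet. We therefore introduce the broadcast time and the imbalance,
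\[
\tbr(\eps)=\min\{t\ge0:\mP(A_{t:1}\text{ is element-wise positive})\ge1-\eps\},\qquad r=\pi_{\max}/\pi_{\min}.
\]
We call a protocol \emph{uncoordinated} if the columns of $A_t$ are independent, or if a.s.\ at most one column differs from that of $I$. This covers both synchronous gossip with independent choices and asynchronous gossip or broadcast.

\begin{theorem}
\label{thm:node}
Suppose that Assumption \ref{ass:iid} holds.
\begin{enumerate}
\item[(a)] We have $T_\infty(\eps)\ge\max\{\tmix(2\eps),\tbr(N\eps)\}$. If all positive entries of $A_t$ are at least $\alpha$, then
\[
T_\infty(\eps)\le \frac{C}{\delta}\,\tmix\Big(\tbr(\eps/2)\log\frac1\alpha+\log\frac N\eps\Big).
\]
\item[(b)] If the protocol is uncoordinated, then
\[
T_\infty(\eps)\le \frac{C\log(2/\delta)}{\delta^2}\; r\,\trel\log\frac N\eps .
\]
\end{enumerate}
\end{theorem}

For fixed $\alpha$, part (a) shows that push-sum takes polynomial time exactly when both the token and a broadcast do. Part (b) rests on a lower tail bound for the weights that is uniform in time and involves the network only through $r$.

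\begin{lemma}
\label{lm:weights}
Let the protocol be uncoordinated and put $\chi=r/\delta$. For all $i$, $t$ and integers $k\ge1$,
\[
\mP\big(w_t^i<r^{-1}(\delta/2)^k\big)\le e^{-k/(5\chi)}.
\]
\end{lemma}
\begin{proof}
Take any non-zero $g_0\ge0$. Let $g_n=K_ng_{n-1}$ and $Y_n=\pi(g_n)$. Since $\pi\bar K=\pi$, the sequence $Y_n$ is a martingale.

Its increment from a state $g$ is $\sum_j\pi(j)(Kg-g)(j)$. Either these summands are independent, or at most one of them is non-zero. In both cases the variance of the increment is at most
\[
\sum_j\pi(j)^2\,\mE\big((Kg-g)(j)\big)^2\le\pi_{\max}D(g)/\delta,
\]
by \eqref{eq:diss}. The total dissipation satisfies $\sum_n\mE D(g_n)\le\|g_0\|_\pi^2\le Y_0^2/\pi_{\min}$, where the last step uses $g_0\ge0$. Hence $\mE(Y_n-Y_0)^2\le\chi Y_0^2$ for all $n$. Doob's inequality for the submartingale $(Y_0-Y_n+2\chi Y_0)^2$ now gives
\[
\mP(Y_n\le Y_0/2\text{ for some }n)\le\frac{\chi+4\chi^2}{(1/2+2\chi)^2}=1-\frac1{1+4\chi}\le e^{-1/(5\chi)}.
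\]

This holds for every starting vector, so we may restart the process each time $Y_n$ has halved. By the strong Markov property, $k$ successive halvings occur with probability at most $e^{-k/(5\chi)}$. Since $g_n\ge\delta g_{n-1}$, each halving loses at most a factor $\delta/2$. Therefore
\[
\mP\big(\inf_nY_n<(\delta/2)^kY_0\big)\le e^{-k/(5\chi)}.
\]
Now take $g_0=e_i$, so that $Y_0\ge\pi_{\min}$. The weight $w_t^i=\one^\top K_1\cdots K_te_i$ has the same law as $\one^\top g_t$, and $\one^\top g_t\ge Y_t/\pi_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:node}]
At $t=T_\infty(\eps)$ we have $\bar d_t\le d_t\le2\eps$. Moreover, if column $j$ of $A_{t:1}$ contains a zero, then for $x_0=e_j$ some node has error $1/N>\eps\|v\|_1/N$. A union bound over $j$ shows that $t\ge\tbr(N\eps)$.

For the upper bound in (a), let $s=\tbr(\eps/2)$ and $t\ge s$. With probability at least $1-\eps/2$, all entries of $A_t\cdots A_{t-s+1}$ are at least $\alpha^s$, and then $\min_iw_t^i\ge\alpha^s$. Apply \eqref{eq:nodewise} with $\omega=\alpha^s$. By Theorem \ref{thm:iid}, $d_t\le\eps^2\omega/(2N)$ at the stated time, which exceeds $s$ because $\alpha\le1/2$.

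For (b), take $k=\lceil5\chi\log(2N/\eps)\rceil$ and $\omega=r^{-1}(\delta/2)^k$. By Lemma \ref{lm:weights} and a union bound, the first term in \eqref{eq:nodewise} is at most $\eps/2$. Since $\pi_{\min}\ge1/(Nr)$, Lemmas \ref{lm:transfer} and \ref{lm:decay} make the second term at most $\eps/2$ once
$t\ge C\delta^{-1}\trel\log(Nr/(\eps\omega))$. This is the stated bound.
\end{proof}

We now specialize to the protocol of \cite{kempe}. In every round, each node keeps half of its mass and sends the other half to an independently and uniformly chosen out-neighbor. The token is then the lazy random walk on the graph.

\begin{corollary}
\label{cor:regular}
On a strongly connected directed graph with all in- and out-degrees equal, $T_\infty(\eps)\le C\trel\log(N/\eps)$. Suppose in addition that the graph is simple and undirected, that $N\ge3$, and that the lazy walk has spectral gap $\gamma$. Then for $\eps\le1/N$,
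\[
c\,\gamma^{-1}\log(1/\eps)\le T_\infty(\eps)\le C\gamma^{-1}\log(1/\eps).
\]
If only one uniformly chosen node sends in each step, the same holds with $N\gamma^{-1}$ in place of $\gamma^{-1}$.
\end{corollary}
\begin{proof}
Here $r=1$ and $\delta=1/2$, so the first claim is Theorem \ref{thm:node}(b). In the undirected case $\bar K$ is symmetric with non-negative spectrum, so $\trel\le C/\gamma$. Also $\bar d_t\ge(1-\gamma)^t$, and computing the trace of $\bar K$ shows that $1-\gamma\ge1/4$. The lower bound follows from Theorem \ref{thm:node}(a). With a single sender, $\bar K$ is replaced by $I+(\bar K-I)/N$, whose gap is $\gamma/N$.
\end{proof}

The factor $r$ in part (b) is attained on the star. There $\trel\le C$ and $r=N-1$, while the center needs order $N\log N$ rounds to reach every leaf.

\section{Convergence time for Markovian dynamics}
\label{sec:markov}

We turn to the model of \cite{gk26}. Let $X_t$ be a stationary Markov chain on $[M]=\{1,\ldots,M\}$ with transition matrix $P$ and stationary law $p$. Given its trajectory, the $A_t$ are independent, and $A_t$ has law $\nu_{X_t}$. The token now carries the hidden state along. It is the chain on $[M]\times[N]$ with transition matrix
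\[
\bar K\big((m,i),(m',j)\big)=P(m,m')\int A(j,i)\,d\nu_{m'}(A).
\]
This is the transpose of the matrix $\bar C$ of \cite{gk26}.

\begin{assumption}
\label{ass:markov}
The matrices $A_t$ follow the above HMM and are column-stochastic, with diagonal entries at least $\delta>0$. The token chain $\bar K$ is irreducible and aperiodic.
\end{assumption}

Write the stationary law of the token as $\tilde\pi(m,i)=p(m)\pi_m(i)$, and let $\pi_{\min}=\min_{m,i}\pi_m(i)$. Let $P^*$ be the time reversal of $P$. The bound involves three quantities.
\begin{itemize}
\item The \emph{time scale} is $t_*=\max\{\trel,\tau\}$. Here $\trel$ belongs to $\bar K$, and $\tau$ is the least $t\ge1$ for which any two rows of $(P^*)^t$ are within total variation distance $1/2$.
\item The \emph{distortion} is $\kappa=\max_{m,m',i}\pi_m(i)/\pi_{m'}(i)$. It measures how much the mean weights depend on the hidden state.
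\item The \emph{load} is $\ell=\min\{\tau,\,(1+\ell_0)\log(t_*/\pi_{\min})\}$, where
\[
\ell_0=\max_{m,i}\ \mE\big(\#\{1\le s\le\tau:A_s(i,i)<1\}\mid X_\tau=m\big)
\]
counts how often a node sends while the hidden chain mixes.
\end{itemize}

\begin{theorem}
\label{thm:markov}
Under Assumption \ref{ass:markov},
\[
T_1(\eps)\le C\,\frac{\kappa^3\ell}{\delta}\;t_*\log\frac1{\eps\,\pi_{\min}}
\qquad\text{and}\qquad
\eta_2\le-\frac{c\,\delta}{\kappa^3\ell\, t_*}.
\]
\end{theorem}

In the product $K_1\cdots K_tf$ the last matrix acts first, so we read the HMM backwards. Let $Z_n$ be a Markov chain with transition matrix $P^*$. Given its trajectory, let the $G_n$ be independent, with $G_n^\top$ having law $\nu_{Z_{n-1}}$. Put $g_n=G_ng_{n-1}$, and let $\cF_n$ be the natural filtration of $(Z_n,G_n)$. If $Z_0$ has law $p$, then $g_t$ has the law of $K_1\cdots K_tg_0$.

Stationarity of $\tilde\pi$ says precisely that $\mE(\pi_{Z_n}G_n\mid\cF_{n-1})=\pi_{Z_{n-1}}$. Let $\mu(i)=\min_m\pi_m(i)$, so that $\mu\le\pi_m\le\kappa\mu$ for all $m$. Then \eqref{eq:local} gives
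\begin{equation}
\label{eq:energy}
\mE\big(\|g_n\|^2_{\pi_{Z_n}}\mid\cF_{n-1}\big)\le\|g_{n-1}\|^2_{\pi_{Z_{n-1}}}-\delta\,\mE\big(\|g_n-g_{n-1}\|_\mu^2\mid\cF_{n-1}\big).
\end{equation}
Constants may be subtracted from $g_{n-1}$, so $V_{\pi_{Z_n}}(g_n)$ is a supermartingale. The main step is to show that it contracts over a window of length about $t_*$.

\begin{lemma}
\label{lm:window}
Let $b_0=\lceil\log_2(16\kappa)\rceil$, $b_1=b_0(1+\lceil\trel/\tau\rceil)$ and $n=b_1\tau$. For every start $Z_0=m$, $g_0=g$,
\[
\mE V_{\pi_{Z_n}}(g_n)\le\Big(1-\frac{c\,\delta}{\kappa^2b_0\ell}\Big)V_{\pi_m}(g).
\]
\end{lemma}
\begin{proof}
We may assume that $\pi_m(g)=0$ and $\|g\|_{\pi_m}=1$. In this proof $\|\cdot\|$ stands for $\|\cdot\|_\mu$. Let
\[
\cD=\delta\sum_{k=1}^n\mE\|g_k-g_{k-1}\|^2 .
\]
By \eqref{eq:energy},
\begin{equation}
\label{eq:large}
\mE V_{\pi_{Z_n}}(g_n)\le1-\cD .
\end{equation}
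This suffices when $\cD$ is large. We will show that when $\cD$ is small, $g_n$ is close to its mean, and that the mean is nearly constant.

Cut the window into $b_1$ blocks of length $\tau$. For $1\le j\le b_1$ put
\[
U_j=g_{j\tau}-g_{(j-1)\tau},\qquad u_j^2=\mE\|U_j\|^2,\qquad \cU=\sum_ju_j^2 ,
\]
and set $U_j=0$, $u_j=0$ for $j>b_1$. Let $Q_k(m')=\mE(G_k\cdots G_1\mid Z_0=m')$. By Jensen's inequality and \eqref{eq:energy}, for every $h$,
\begin{equation}
\label{eq:Q}
\|Q_k(m')h\|\le\|h\|_{\pi_{m'}}\le\sqrt\kappa\,\|h\| .
\end{equation}

\emph{Step 1: the fluctuations of $g_n$.} Consider the martingale
\[
Y_b=\mE(g_n\mid\cF_{b\tau})=Q_{n-b\tau}(Z_{b\tau})\,g_{b\tau},\qquad 0\le b\le b_1 .
\]
We bound its increments by a blockwise coupling, as is usual in concentration of measure for Markov chains \cite{paulin}. Fix $b<b_1$ and construct a second, primed copy of the process. The copies agree up to time $b\tau$ and are conditionally independent during block $b+1$. In each later block, the two final hidden states are drawn from a maximal coupling, and the rest of the block is drawn from its conditional law. Let $\cG_j$ be the joint history up to the end of block $j$. Both $Y_j$ and $Y_j'$ are martingales for this filtration, and
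\[
\mE\|Y_{b+1}-Y_b\|^2=\tfrac12\mE\|Y_{b+1}-Y'_{b+1}\|^2 .
\]

Let $S$ be the first $j\ge b+1$ such that $Z_{j\tau}=Z'_{j\tau}$ or $j=b_1$. By the definition of $\tau$, we have $\mP(S\ge b+j\mid\cG_{b+1})\le2^{2-j}$ for $j\ge1$. At time $S$ both copies use the same matrix $Q$, since $Q_0=I$ in the case $S=b_1$. Optional stopping therefore gives
\[
Y_{b+1}-Y'_{b+1}=\mE\Big(Q_{n-S\tau}(Z_{S\tau})\sum_{j=b+1}^S(U_j-U_j')\ \Big|\ \cG_{b+1}\Big).
\]
By \eqref{eq:Q} and the conditional Cauchy--Schwarz inequality,
\[
\|Y_{b+1}-Y'_{b+1}\|\le\sqrt\kappa\sum_{j\ge1}2^{1-j/2}\Big(\mE(\|U_{b+j}\|^2\mid\cG_{b+1})^{1/2}+\mE(\|U'_{b+j}\|^2\mid\cG_{b+1})^{1/2}\Big).
\]
Minkowski's inequality yields $\mE\|Y_{b+1}-Y_b\|^2\le2\kappa\big(\sum_{j\ge1}2^{1-j/2}u_{b+j}\big)^2$. Since $\sum_{j\ge1}2^{1-j/2}<5$, Cauchy--Schwarz and summation over $b$ give
\begin{equation}
\label{eq:fluct}
\mE\|g_n-\mE g_n\|^2\le50\,\kappa\,\cU .
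\end{equation}

\emph{Step 2: the mean of $g_n$.} Let $s=b_0\tau$ and $k=n-s$, so that $k\ge b_0\trel$. Let $\bar Q=\sum_{m'}p(m')Q_k(m')=\mE(K_1\cdots K_k)$. Define $F(m',i)=g(i)$ and $\bar g=\tilde\pi(F)$. Then
\[
\mE g_n-\bar g=\mE\big(Q_k(Z_s)(g_s-g)\big)+\big(\mE Q_k(Z_s)-\bar Q\big)g+(\bar Qg-\bar g).
\]
By \eqref{eq:Q}, the first term has norm at most $\sqrt\kappa\sum_{j\le b_0}u_j\le\sqrt{\kappa b_0\cU}$. The law of $Z_s$ is within $2^{-b_0}$ of $p$ in total variation, so the second term has norm at most $2^{1-b_0}\sqrt\kappa$. For the third term, note that $\bar Qg(i)=\sum_{m'}p(m')\bar K^kF(m',i)$. Jensen's inequality and $\mu\le\pi_{m'}$ give
\[
\|\bar Qg-\bar g\|^2\le V_{\tilde\pi}(\bar K^kF)\le4^{-b_0}V_{\tilde\pi}(F)\le4^{-b_0}\kappa .
\]
By the choice of $b_0$, we obtain $\|\mE g_n-\bar g\|\le\sqrt{\kappa b_0\cU}+1/(4\sqrt\kappa)$. Together with \eqref{eq:fluct},
\begin{equation}
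\label{eq:small}
\mE V_{\pi_{Z_n}}(g_n)\le\kappa\,\mE\|g_n-\bar g\|^2\le\tfrac18+\kappa^2(2b_0+50)\,\cU .
\end{equation}

\emph{Step 3: comparing $\cU$ with $\cD$.} The coordinate $g_k(i)$ can change only when $G_k(i,i)<1$, that is, when node $i$ sends. Let $R_j$ be the largest number of times that any node sends during block $j$. Coordinatewise Cauchy--Schwarz gives
\[
\|U_j\|^2\le R_j\sum_{k\text{ in block }j}\|g_k-g_{k-1}\|^2 .
\]
Since $R_j\le\tau$, we have $\cU\le\tau\cD/\delta$.

For a second bound, let $a=\lceil2\ell_0\rceil+1$. From any hidden state, a given node sends at least $a$ times within $\tau$ steps with probability at most $1/2$. By the strong Markov property, $\mP(R_j\ge qa)\le N2^{-q}$ for all integers $q\ge1$. We always have $\|U_j\|^2\le4\max_ig(i)^2\le4/\pi_{\min}$. Thus
\[
\cU\le qa\,\cD/\delta+4b_1N2^{-q}/\pi_{\min}.
\]
Recall that $N,\kappa\le1/\pi_{\min}$ and $b_1\le3b_0t_*$. Hence for some $q\le C\log(t_*/\pi_{\min})$, the last term contributes at most $3/8$ to \eqref{eq:small}.

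Using the better of the two bounds on $\cU$, we arrive at
\[
\mE V_{\pi_{Z_n}}(g_n)\le\tfrac12+\Gamma\cD,\qquad\text{where }\Gamma=C\kappa^2b_0\ell/\delta\ge1 .
\]
If $\cD\le1/(4\Gamma)$, this is at most $3/4$. Otherwise \eqref{eq:large} gives the bound $1-1/(4\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Iterate Lemma \ref{lm:window} by the Markov property of $(Z_n,g_n)$, and use the supermartingale property in the last, incomplete window. A window has length at most $3b_0t_*$, and $b_0^2\le C\kappa$. So for $g_0=e_j$ we get $\mE V_{\pi_{Z_t}}(g_t)\le2e^{-\theta t}$ with $\theta=c\delta/(\kappa^3\ell t_*)$. Lemma \ref{lm:transfer} and $N\le1/\pi_{\min}$ complete the proof.
\end{proof}

The distortion can be computed exactly for gossip along a random walk, the protocol simulated in \cite{gk26}. The hidden state is a directed edge $(k,l)$, and the next edge always starts at $l$. In state $(k,l)$, node $k$ sends a fraction $q\in(0,1)$ of its mass to $l$. The rule for choosing the next edge is arbitrary, so any amount of backtracking is allowed.

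\begin{corollary}
For gossip along a walk satisfying Assumption \ref{ass:markov}, on any graph, $\kappa\le1/(1-q)$ and
\[
T_\infty(\eps)\le C_q\,(1+\ell_0)\,t_*\log(Nt_*)\log(N/\eps),
\]
where $C_q$ depends only on $q$.
\end{corollary}
\begin{proof}
Let $y_l=\one+\frac q{1-q}e_l$. The push along $(l,l')$ maps $y_l$ to $y_{l'}$. Hence $\pi_{(k,l)}$ is proportional to $y_l$, which gives $\kappa\le1/(1-q)$ and $\pi_{\min}\ge(1-q)/N$. Since $w_0\ge(1-q)y_l$ for every $l$, we also have $w_t\ge(1-q)\one$ at all times. Apply Theorem \ref{thm:markov} and \eqref{eq:nodewise} with $\delta=\omega=1-q$.
\end{proof}

The next two examples show that memory does separate push-sum from its token. In the first one, the factor $\ell$ is attained up to a constant.

\begin{example}
Let the nodes be $\mZ_N$ with $N\ge3$, and let $2\le h\le N$. The hidden state $X_t\in\{\pm1\}$ is resampled uniformly with probability $1/h$ in each step. Every node $j$ sends half of its mass to $j+X_t$. Then $\kappa=1$, $\delta=1/2$, and $\ell=\tau$ is of order $h$. Each step multiplies the first Fourier mode by a number of modulus $\cos(\pi/N)$. So $T_1(1/4)\ge cN^2$ and $\eta_2\ge-C/N^2$.

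On the other hand, $t_*\le CN^2/h$. To see this, note that $\bar K^t$ maps $\phi(m)e^{i\xi j}$, for a frequency $|\xi|\le\pi$, to
\[
e^{i\xi j}\cos^t(\xi/2)\;\mE\big(\phi(X_t)e^{i\xi(X_1+\dots+X_t)/2}\mid X_0=m\big).
\]
Condition on the resampling times. Each completed run between two resamplings contributes a factor $\cos(\xi L/2)$, where its length $L$ is geometric with mean $h$. From $|\mE e^{i\xi L}|^{-2}=1+2h(h-1)(1-\cos\xi)$ we get $\mE|\cos(\xi L/2)|\le1-ch^2/N^2$ for every non-zero frequency. By time $100kh$, at least $k$ runs are complete with probability at least $0.98$. Taking $k$ to be a large multiple of $N^2/h^2$ contracts all these modes by a factor $1/2$. The non-constant mode with $\xi=0$ decays as $(1-1/h)^t$. Thus $\ell t_*\le CN^2$, which is the true order.
\end{example}

Without a bound on the distortion, the separation can be exponential even on three nodes.

\begin{example}
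Fix $L\ge2$. The hidden chain has an idle state with $A_t=I$, which it leaves with probability $1/L$. It then runs one of two programs of $3L$ steps, chosen by a fair coin, and returns to idle. Every step of a program pushes half of one node's mass. The first program pushes $L$ times along $1\to3$, then $L$ times along $2\to1$, then $L$ times along $3\to2$. The second pushes $3L$ times along $3\to2$.

From any state, the token is at (idle, node $1$) after $12L$ steps with probability at least $c$. Indeed, it suffices to finish the current program, run the first program at most twice, and otherwise stay idle. The hidden chain is isomorphic to its reversal, so $t_*\le CL$ and $\ell\le CL$.

However, the first program swaps the contents of nodes $1$ and $2$, up to a total leak of $3\cdot2^{-L}$, and the second leaves them in place. The hidden chain starts idle with probability $1/4$, so $d_t\ge\frac14(1-3t2^{-L})$. Therefore $T_1(1/8)\ge2^L/6$.
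\end{example}

\section{Order optimality of One-Way Averaging}
\label{sec:owa}

In each step of One-Way Averaging \cite{benezit}, a route $v_1,\ldots,v_H$ of distinct nodes is drawn. Node $v_k$ adds what it receives to its own mass, keeps a fraction $1/(H-k+1)$ of the total, and forwards the rest. This takes $H-1$ messages. The resulting matrix has
\[
K(v_k,v_l)=\frac1{H-k+1}\qquad\text{for }k\le l\le H,
\]
and its other rows are those of $I$. The diagonal can be as small as $1/H$, so we estimate the dissipation directly instead of using Theorem \ref{thm:iid}.

Path averaging \cite{bdtv} traverses the route in both directions and replaces all values on it by their mean. Its update matrix is an orthogonal projection $\Pi$. Let $\gamma$ be the spectral gap of $\mE\Pi$.

\begin{assumption}
\label{ass:routes}
The routes are i.i.d., and a route has the same law as its reversal. Given $H$, the nodes $v_1,\ldots,v_H$ all have the same marginal law. The gap $\gamma$ is positive.
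\end{assumption}

\begin{theorem}
\label{thm:owa}
Under Assumption \ref{ass:routes}, One-Way Averaging satisfies
\[
T_1(\eps)\le\frac C\gamma\log\frac N\eps,\qquad\text{and a.s.}\qquad
\limsup_{t\to\infty}\frac1t\log\sum_i|z_t^i-\bar x|\le-\frac\gamma{64}.
\]
\end{theorem}
\begin{proof}
Column $v_l$ of $K$ sums to $c_l=\sum_{k\le l}1/(H-k+1)$, and $\sum_l(c_l-1)=0$. Conditioning on $H$ shows that $\mE\sum_l(c_l-1)1_{\{v_l=j\}}=0$ for every node $j$. So $\bar K$ is doubly stochastic, and the first inequality in \eqref{eq:diss} holds with $\pi$ uniform.

Fix $f$ and let $a_{ll'}=(f(v_l)-f(v_{l'}))^2$. Writing each variance as a sum over pairs,
\[
ND(f)=\mE\sum_{k}\frac1{(H-k+1)^2}\sum_{k\le l<l'}a_{ll'}\ \ge\ \mE\frac1{H^2}\sum_{l<l'}l\,a_{ll'}\ =\ \mE\frac1{2H^2}\sum_{l<l'}(H+1-|l-l'|)\,a_{ll'} .
\]
The last step averages over the two orientations of the route.

At least $H/2$ indices $m$ satisfy $H/4\le m\le3H/4+1$. For these, $H+1-|l-m|\ge H/4$ for all $l$. Also, $\sum_{l<l'}a_{ll'}\le H\sum_la_{lm}$ for every $m$. Sum this over the indices $m$ just chosen, noting that each pair is counted at most twice. We get
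\[
\frac H2\sum_{l<l'}a_{ll'}\le8\sum_{l<l'}(H+1-|l-l'|)\,a_{ll'} .
\]
Consequently
\begin{equation}
\label{eq:pa}
32\,D(f)\ge\frac1N\,\mE\frac1H\sum_{l<l'}a_{ll'}=\|f\|_\pi^2-\mE\|\Pi f\|_\pi^2\ge\gamma V(f).
\end{equation}
Thus $\mE V(Kf)\le(1-\gamma/32)V(f)$. Lemma \ref{lm:transfer} gives the bound on $T_1$, and also $\eta_2\le-\gamma/32$.

Finally, Proposition \ref{prop:as} applies. All positive entries are at least $1/N$. Some product is positive, because the diagonals are positive, the routes connect the network, and each route occurs in both orientations.
\end{proof}

Now consider the network model of \cite{bdtv}. The torus is divided into $L\times L$ boxes, with $L\ge16$. Each box holds between $a$ and $\beta a$ nodes, where $a\ge1$, and nodes in adjacent boxes can communicate. The grid is the case $a=\beta=1$. A random geometric graph with radius a sufficiently large constant times $\sqrt{\log N/N}$ has this form with high probability, with $\beta$ bounded \cite{bdtv}.

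A \emph{box route} joins two independent uniform boxes by a shortest path with one horizontal and one vertical segment. Fair coins decide the order of the segments and break ties. In each box, the route uses an independent uniform node. A uniform starting box means that nodes wake up at a rate inversely proportional to the population of their box. On the grid this is the usual uniform rate.

\begin{corollary}
With box routes and $\eps\le1/N$, the expected number of messages that One-Way Averaging sends up to time $T_1(\eps)$ is $\Theta(N\log(1/\eps))$. Almost surely, $\sum_i|z_t^i-\bar x|$ decreases in the long run by a factor $e$ every $O(N)$ messages. The constants depend only on $\beta$.
\end{corollary}
\begin{proof}
Here constants may depend on $\beta$. Box routes are invariant under reversal. Given the shape of the route, each $v_l$ is a uniform node of a uniform box. A route uses at most $L$ messages, and at least $cL$ on average. For the upper bounds it therefore suffices to show that $\gamma\ge cL/N$.

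Cut each axis into $16$ nearly equal arcs. This gives $256$ districts, each with at least $cN$ nodes. Take boxes $(x,y)$ and $(x',y')$ in adjacent districts, and assume by symmetry that $0\le x'-x\le L/4$ and $0\le y'-y\le L/4$. Both lie on the route if it starts horizontally from $(x-s,y)$ with target $(x',y'+s')$, for some $0\le s,s'<L/4$. This has probability at least $1/(32L^2)$. So two given nodes in adjacent districts share the route with probability at least $c/(La)^2$.

For districts $S,S'$ on which $f$ has means $m_S,m_{S'}$ and variances $V_S,V_{S'}$,
\[
\sum_{i\in S,\,j\in S'}(f(i)-f(j))^2=|S||S'|\big(V_S+V_{S'}+(m_S-m_{S'})^2\big).
\]
The districts form a fixed connected graph, so the sum of these expressions over adjacent pairs is at least $cN^2V(f)$. Since $H\le L+1$ and $N\ge L^2a$, the middle expression in \eqref{eq:pa} is at least $cNV(f)/(L^3a^2)\ge c(L/N)V(f)$. Hence $\gamma\ge cL/N$.

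For the lower bound, a route meets one of two given nodes with probability at most $2(L+1)/(L^2a)$, which is at most $\min\{1/2,CL/N\}$. If neither node has been met, their masses have not moved. So $d_t\ge e^{-CLt/N}$, and $T_1(\eps)\ge c(N/L)\log(1/\eps)$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For i.i.d.\ protocols that retain a fixed share of mass at each node, push-sum converges in the mixing time of one token, up to a logarithmic factor. Estimates from the theory of Markov chains, including those for accelerated non-reversible chains, therefore apply directly to the randomized algorithm. Under Markovian message passing the token still gives an upper bound, at the price of the load and the distortion.

Several questions remain. We have not optimized the power of $\kappa$ in Theorem \ref{thm:markov}, and the load may be removable for special walks. For One-Way Averaging, our finite-time bound concerns the weighted error, and the node-wise statement is asymptotic. A finite-time version would follow from an analogue of Lemma \ref{lm:weights} for routes. Unrestricted greedy routing and domains with a boundary need not satisfy Assumption \ref{ass:routes}, and they are not covered here.

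\end{document}
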